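\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\dd}{{\mathrm d}}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[Schur positivity by deletion and restriction]
{Schur positivity for complements of hyperplane arrangements
by deletion and restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budur showed that certain polynomials in the Betti numbers of the complement
of a hyperplane arrangement are Schur positive, in a range set by the
codimension of a resonance variety. We give a short proof from textbook
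facts. One induction by deletion and restriction, together with Cramer's
rule, replaces the theory of linear resolutions over the exterior algebra.
Two hypotheses of the theorem turn out to be unnecessary. We also repair the
proof of its log concavity assertion.
\end{abstract}

\maketitle

\section{Introduction}

The Betti numbers of the complement of a hyperplane arrangement depend only
on its matroid, and they obey many inequalities, such as the log concavity
proved by Huh \cite{Hu}. Budur \cite{B} found a family of inequalities, most
of them nonlinear, which grows as the resonance varieties get smaller. The
purpose of this note is to simplify their proof.

\medskip
Let $D$ be a central essential arrangement of $d$ hyperplanes in $\bC^n$, and
let $U=\bP^{n-1}-\bP(D)$. Cohomology has complex coefficients. Put
$$
b_i=\dim H^i(U),\qquad \beta_i=b_i-b_{i-1}+\ldots+(-1)^ib_0 .
$$
Multiplication by $v\in H^1(U)$ is a differential on $H^\bullet(U)$. The
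\emph{resonance varieties} are the closed cones
$$
R^{\,i}_k=\{v\in H^1(U)\mid \dim H^i(H^\bullet(U),v)\ge k\},
\qquad R^i=R^{\,i}_1 .
$$
Let $q_j$ be the codimension of $R^j$ in $H^1(U)$. Consider the power series
$$
P_j(t)=\prod_{k=1}^{j+1}(1-kt)^{(-1)^kb_{j+1-k}},
$$
and let $c^{(j)}_t=\sum_i c_i^{(j)}t^i$ be the polynomial formed by its terms
of degree $<q_j$. The \emph{Schur polynomial} of a partition $\lambda$ is
$S_\lambda(c)=\det(c_{\lambda_a-a+b})_{a,b}$, where $c_0=1$ and $c_i=0$ for
$i<0$. Its \emph{weight} is $|\lambda|=\sum_a\lambda_a$.

\begin{thm}\label{thmMain}
Let $0<j<n-1$.

\noindent (a) $S_\lambda(c^{(j)})\ge0$ whenever $|\lambda|<q_j$. In particular
all $c_i^{(j)}$ are nonnegative. Moreover,
\begin{equation}\label{eqLinear}
\sum_{k=1}^{j+1}(-1)^{k+1}\,k\,b_{j+1-k}\ge0 .
\end{equation}

\noindent (b) $c_i^{(j)}$ vanishes for $i>\min\{\beta_{j+1},q_j-1\}$.

\noindent (c) The degree of $c_t^{(j)}$ is less than $q_j$.

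\noindent (d) The sequence $c_0^{(j)},c_1^{(j)},\ldots$ is log concave and has
no internal zeros.
\end{thm}

This is \cite[Theorem 1.6]{B}, without the assumptions made there that $D$ is
indecomposable and that $q_{n-2}>1$ if $j=n-2$. The statement in \cite{B}
does not mention the truncation of $P_j$, but its proof treats $c_t^{(j)}$ as
a Chern polynomial on $\bP^{q_j-1}$, hence modulo $t^{q_j}$. This reading is
forced: for the whole series, (b), (c) and (d) are all false, see Section
\ref{secDissection}. With it, (c) holds by definition.

\medskip
The proof in \cite{B} rests on the linear resolution of
Eisenbud--Popescu--Yuzvinsky \cite{EPY}. That resolution is obtained from a
Gr\"obner degeneration to the broken circuit complex, the shellability of
this complex, the Eagon--Reiner theorem, the Aramova--Avramov--Herzog
comparison of symmetric and exterior resolutions, and the BGG correspondence.
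The later treatment of K\"ampf--R\"omer \cite{KR} also passes through the
degeneration. A computation of Tor modules and a reduction to generic
sections then connect the resolution with $R^j$.

We replace all of this by Lemma \ref{lemExact} and Proposition
\ref{propRank}. Their statements are known from \cite{EPY,B}, and our
contribution is their proof. The deletion--restriction sequence of a
hyperplane is compatible with multiplication by $v$ when the coefficient of
$v$ at that hyperplane is zero. We therefore treat the coefficients as
variables, set one of them to zero, and recover what is lost by induction on
the polynomial degree.

\medskip
The other ideas come from earlier work. The vector bundle in \ref{subsBundle}
is that of \cite{B}, which follows Lazarsfeld--Popa \cite{LP}. In place of
the positivity theorem for globally generated bundles quoted in \cite{B}, we
write each Schur form as a sum of squares. This computation goes back to
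Griffiths \cite{Gr}; see also Fulton--Lazarsfeld \cite[Appendix A]{FL} and Li
\cite{Li}. Part (d) is deduced in \cite{B} from the claim that $c_t^{(j)}$
has only real roots, which fails in Example \ref{exLines}. We use instead the
method of Khovanskii and Teissier \cite[\S1.6]{La}, applied to a subvariety
of a product of projective spaces as in \cite{Hu}. This step needs the Hodge
index theorem for surfaces, which \cite{B} does not use.

\medskip
Section 2 lists the classical facts that we assume, and Section 3 proves the
theorem. Section 4 shows that the truncation is necessary. Section 5 applies
Proposition \ref{propRank} to the equations of resonance varieties and
answers a question from the erratum to \cite{B}.

\section{Preliminaries}

\subsection{Deletion and restriction.}\label{subsDR}
By a \emph{list on $\bC^\ell$} we mean a sequence $f=(f_1,\ldots,f_s)$ of
nonzero affine functions whose linear parts span the dual of $\bC^\ell$.
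Constants and repetitions are allowed. Let $U_f=\{f_1\cdots f_s\ne0\}$ and
$A(f)=H^\bullet(U_f)$, and let $e_k\in A^1(f)$ be the class of
$\dd f_k/f_k$. Sending one hyperplane of $D$ to infinity gives $U=U_f$ with
$\ell=n-1$ and $s=d-1$. In that case the $e_k$ form a basis of $H^1(U)$.

If $s=\ell$, then $U_f\cong(\bC^*)^\ell$ and $A(f)$ is the exterior algebra
on $e_1,\ldots,e_\ell$. If $s>\ell$, we reorder so that
$f'=(f_1,\ldots,f_{s-1})$ is still a list. Then either $U_f=U_{f'}$, or
$\{f_s=0\}\cong\bC^{\ell-1}$ is a hyperplane on which $f'$ restricts to a
list $f''$. In the second case there are exact sequences
\begin{equation}\label{eqDR}
0\longrightarrow A^i(f')\longrightarrow A^i(f)
\stackrel{\rho}{\longrightarrow}A^{i-1}(f'')\longrightarrow0,
\end{equation}
where $\rho(a+a'e_s)=a'|_{U_{f''}}$ for $a,a'\in A(f')$; see
\cite[Theorem 3.65 and \S5.4]{OT}. Both maps commute with left multiplication
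by $e_k$ for $k<s$.

\subsection{Three classical facts.}
For a square matrix $X$, define $c_i(X)$ by $\det(I+tX)=\sum_ic_i(X)t^i$.
Besides the formal properties of Chern classes and Bertini's theorem, we use
the following.

\medskip\noindent
(F1) \emph{Chern forms} \cite[\S0.5, \S3.3]{GH}. Let $\cF$ be a holomorphic
vector bundle with a Hermitian metric, written $|y|^2=y^*Gy$ in a holomorphic
frame. Its curvature is $\Theta=\bar\partial(G^{-1}\partial G)$, and the form
$c_i(\frac{\sqrt{-1}}{2\pi}\Theta)$ represents $c_i(\cF)$.

\medskip\noindent
(F2) \emph{Schur polynomials are characters}
\cite[Theorem 6.3 and (A.6)]{FH}. If $|\lambda|=w$, there is a
$GL_r$-invariant subspace $V_\lambda\subset(\bC^r)^{\otimes w}$, possibly
zero, on which $X^{\otimes w}$ has trace $S_\lambda(c(X))$ for every
$r\times r$ matrix $X$. It is the Schur module of the partition conjugate to
$\lambda$.

\medskip\noindent
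(F3) \emph{Hodge index theorem} \cite[V, Theorem 1.9 and Exercise 1.9]{Ha}.
Ample classes $L,M$ on a smooth connected projective surface satisfy
$(L\cdot M)^2\ge(L^2)(M^2)$.

\section{Proofs}

\subsection{Exactness.}
For a list $f$, let $K(f)$ be the complex $A(f)\otimes\bC[x_1,\ldots,x_s]$
whose differential is left multiplication by $\omega=\sum_kx_ke_k$.

\begin{lem}\label{lemExact}
If $f$ is a list on $\bC^\ell$, then $H^i(K(f))=0$ for $i<\ell$.
\end{lem}

\begin{proof}
We use induction on $s$. If $s=\ell$, then $K=K(f)$ is the Koszul complex of
$x_1,\ldots,x_\ell$, which is exact below degree $\ell$. Let $s>\ell$. The
differential of $K/x_sK$ does not involve $e_s$. So either $K/x_sK=K(f')$, or
(\ref{eqDR}) gives an exact sequence of complexes
$$
0\longrightarrow K^\bullet(f')\longrightarrow K^\bullet/x_sK^\bullet
\longrightarrow K^{\bullet-1}(f'')\longrightarrow0 .
$$
In both cases $H^i(K/x_sK)=0$ for $i<\ell$, by induction.

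Let $i<\ell$, and let $z\in K^i$ be a cocycle, homogeneous of degree $p$ in
the $x_k$. We can now write $z=\omega y+x_sz_1$, with $z_1$ homogeneous of
degree $p-1$, and $z_1=0$ if $p=0$. Multiplying by $\omega$ gives
$x_s\omega z_1=0$, so $z_1$ is a cocycle. By induction on $p$ it is a
coboundary, and hence so is $z$.
\end{proof}

For $v\in H^1(U)$, let $\phi_i(v):H^i(U)\to H^{i+1}(U)$ be multiplication by
$v$. Take $U=U_f$ as in \ref{subsDR} and regard the $x_k$ as coordinates on
$H^1(U)$. The matrices of linear forms $\phi_i(x)$ are then the differentials
of $K(f)$. By Lemma \ref{lemExact}, $\phi_i(x)$ has rank $\beta_i$ over the
field $\bC(x)$ for $0\le i\le n-2$. For these $i$ the numbers
$\delta_i(v)=\beta_i-\rank\phi_i(v)$ are therefore nonnegative. Put
$\delta_{-1}=0$. Since $b_i=\beta_{i-1}+\beta_i$,
\begin{equation}\label{eqDelta}
\dim H^i(H^\bullet(U),v)=\delta_{i-1}(v)+\delta_i(v).
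\end{equation}

\begin{prop}\label{propRank}
For $0\le i\le n-2$ we have $R^i=\{v\mid\delta_i(v)>0\}$. Consequently
$R^0\subset R^1\subset\ldots\subset R^{n-2}\ne H^1(U)$.
\end{prop}

\begin{proof}
By (\ref{eqDelta}), both claims follow once we show that $\delta_i(v)=0$
implies $v\notin R^i$. Choose a $\beta_i$-minor $\Delta$ of $\phi_i(x)$ with
$\Delta(v)\ne0$, and let $z\in\ker\phi_i(v)$. Keep fixed the coordinates of
$z$ outside the columns of $\Delta$, and solve for the others, by Cramer's
rule, the equations given by the rows of $\Delta$. This yields a rational
vector $z(x)$ with denominator $\Delta$ and with $z(v)=z$. These rows span
the row space of $\phi_i(x)$ over $\bC(x)$, so $\phi_i(x)z(x)=0$. By Lemma
\ref{lemExact}, $\Delta(x)z(x)=\omega\,y(x)$ for a polynomial vector $y$.
Evaluating at $v$ gives $z\in vH^{i-1}(U)$.
\end{proof}

\subsection{The vector bundle.}\label{subsBundle}
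Fix $0<j<n-1$, and write
$$
m=q_j-1\ge0,\qquad r=\beta_{j+1},\qquad N=b_{j+1}=r+\beta_j,\qquad
c_i=c_i^{(j)} .
$$
A general linear subspace $\bP^m\subset\bP(H^1(U))$ misses $\bP(R^j)$. By
Proposition \ref{propRank}, for each $[v]\in\bP^m$ the complex
$(H^\bullet(U),v)$ is exact in all degrees $\le j$. Hence the spaces
$vH^j(U)$ form a subbundle $\cE$, of rank $\beta_j$, of the trivial bundle
with fiber $H^{j+1}(U)=\bC^N$. The quotient $\cF$ has rank $r$, and
$$
0\to\cO(-j-1)^{\oplus b_0}\to\ldots\to\cO(-1)^{\oplus b_j}
\to\cO^{\oplus N}\to\cF\to0
$$
is exact. Let $h$ be the hyperplane class of $\bP^m$. The Whitney formula
gives $c(\cF)=P_j(h)$, that is,
\begin{equation}\label{eqChern}
c_i(\cF)=c_ih^i\qquad(0\le i\le m).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmMain} (b), (c)]
The Chern classes of $\cF$ vanish above its rank $r$, and $c_i=0$ for $i>m$
by definition.
\end{proof}

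\subsection{Positivity.}

\begin{proof}[Proof of Theorem \ref{thmMain} (a)]
Give $\cF$ the quotient of the standard metric on $\bC^N$. Fix
$p\in\bP^m$. After a unitary change of basis, $\cE$ is near $p$ the kernel of
a holomorphic $r\times N$ matrix $(I\ \,Z)$ with $Z(p)=0$. This matrix
trivializes $\cF$, and the metric becomes $G=(I+ZZ^*)^{-1}$. So at $p$,
$$
\Theta=-\bar\partial\partial(ZZ^*)=\theta\wedge\theta^*,
\qquad\text{where }\theta=\dd Z .
$$
Let $w=|\lambda|\le m$. Moving all entries of $\theta$ to the left of the
entries of $\theta^*$ gives
$\Theta^{\otimes w}=(-1)^{w(w-1)/2}\,\theta^{\otimes w}\wedge
(\theta^{\otimes w})^*$.

By (F2), $S_\lambda(c(X))=\sum_uu^*X^{\otimes w}u$, where $u$ runs over an
orthonormal basis of $V_\lambda$. This is a polynomial identity, so it also
holds for matrices of $2$-forms. Let $\eta_{u,a}$ be the entries of the row
vector $u^*\theta^{\otimes w}$. They are $(w,0)$-forms, and at $p$
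$$
S_\lambda\Big(c\Big(\tfrac{\sqrt{-1}}{2\pi}\Theta\Big)\Big)
=\frac1{(2\pi)^w}\sum_{u,a}(\sqrt{-1})^{w^2}\,
\eta_{u,a}\wedge\overline{\eta_{u,a}} .
$$
Each summand is nonnegative on every complex $w$-dimensional subspace of the
tangent space. As $p$ was arbitrary, the form on the left has nonnegative
integral over a linear subspace $\bP^w\subset\bP^m$. By (F1) and
(\ref{eqChern}), this integral is $S_\lambda(c)$.

If $q_j>1$, then (\ref{eqLinear}) is the case $\lambda=(1)$. Here is an
argument valid for any $q_j$. The left side of (\ref{eqLinear}) is the
coefficient of $t^j$ in $\pi_f(t)/(1+t)^2$, where $\pi_f$ is the Poincar\'e
polynomial of $U=U_f$. For every list on $\bC^\ell$, this series has
nonnegative coefficients in degrees $<\ell$. Indeed, for $s=\ell$ the series
is $(1+t)^{\ell-2}$. For $s>\ell$ we have $\pi_f=\pi_{f'}$ or
$\pi_f=\pi_{f'}+t\pi_{f''}$, and induction on $s$ applies.
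\end{proof}

\subsection{Log concavity.}

\begin{proof}[Proof of Theorem \ref{thmMain} (d)]
We may assume $\beta_j>0$, since otherwise $\cF$ is trivial. Let
$Y\subset\bP^m\times\bP^{N-1}$ be the bundle of lines in $\cE$. It is smooth
and connected, of dimension $m+\beta_j-1$. Let $\xi$ be the hyperplane class
of $\bP^{N-1}$. The composition $\cO(0,-1)\to\cO^{\oplus N}\to\cF$ vanishes
exactly on $Y$, and transversally. So $Y$ has class
$c_r(\cF\otimes\cO(0,1))=\sum_ic_ih^i\xi^{r-i}$, and
\begin{equation}\label{eqDegree}
c_i=\int_Yh^{m-i}\,\xi^{\beta_j-1+i}\qquad(0\le i\le m).
\end{equation}

Let $0<i<m$. For an integer $k\ge1$, the classes $L=kh+\xi$ and $M=h+k\xi$
are very ample. By Bertini's theorem, $m-i-1$ general divisors of class $L$
and $\beta_j+i-2$ general divisors of class $M$ cut out a smooth connected
surface in $Y$. Apply (F3) to $L$ and $M$ on this surface, divide by
$k^{2\dim Y}$, and let $k\to\infty$. By (\ref{eqDegree}) the result is
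$c_i^2\ge c_{i-1}c_{i+1}$. For $i\ge m$ this inequality is trivial.

Finally, part (a) for $\lambda=(i,1)$ gives $0\le c_{i+1}\le c_1c_i$ when
$0<i<m$. So a zero is followed only by zeros.
\end{proof}

\section{Dissection of Theorem \ref{thmMain}}\label{secDissection}

The rational function $P_j$ has a pole at $t=1$ of order $b_j>0$. It is
therefore never a polynomial, and (b) and (c) fail for the whole series, for
every $D$.

For the remaining parts, let $D$ be generic. Then $H^\bullet(U)$ is the
exterior algebra on $d-1$ generators, cut off above degree $n-1$. So
$R^j=\{0\}$ and $q_j=d-1$ for $j\le n-2$.

\begin{ex}\label{exLines}
Let $n=3$, $d=5$, $j=1$. Then $q_1=4$ and
$$
P_1(t)=\frac{1-2t}{(1-t)^4}=1+2t+2t^2+0\cdot t^3-5t^4-\ldots .
$$
Positivity fails in weight $q_1$, so the range in (a) cannot be enlarged in
general. The polynomial $c_t^{(1)}=1+2t+2t^2$ has no real root, so Newton's
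inequalities do not apply to it.
\end{ex}

\begin{ex}
Let $n=4$, $d=6$, $j=2$, so that
$P_2(t)=(1-t)^{-10}(1-2t)^5(1-3t)^{-1}$. By partial fractions, its
coefficients are $a_i=\alpha3^i+g(i)$, where $\alpha>0$ and $g$ is a
polynomial with leading term $i^9/(2\cdot9!)$. As $i\to\infty$,
$$
a_i^2-a_{i-1}a_{i+1}\sim-\tfrac43\,\alpha\,3^ig(i)<0 .
$$
Thus (d) also fails for the whole series.
\end{ex}

\section{Remarks on resonance varieties}

Let $0\le i\le n-2$ and $k\ge1$. The zero locus of the $(\beta_i+1-k)$-minors
of $\phi_i(x)$ is $V^i_k=\{v\mid\delta_i(v)\ge k\}$. The equality
$\bP(R^{\,i}_k)=\bP(V^i_k)$ was asserted in \cite[Theorem 1.1]{B}. The
erratum retains several cases, among them part (a) below, and leaves the
general case open. Formula (\ref{eqDelta}) settles it. We put
$R^{-1}=\emptyset$.

\begin{prop}
(a) $V^i_k\subset R^{\,i}_k$. The two sets agree outside $R^{i-1}$, and they
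are equal if $k=1$.

\noindent (b) $\bP(R^{\,i}_k)=\bP(V^i_k)$ holds for all $k$ if and only if
$\bP(R^{i-1})$ is empty.
\end{prop}

\begin{proof}
Part (a) follows from (\ref{eqDelta}) and Proposition \ref{propRank}, and it
gives one direction of (b). For the other, let $0\ne v\in R^{i-1}$. Then
$\delta_{i-1}(v)\ge1$, so $v\in R^{\,i}_k-V^i_k$ for $k=\delta_i(v)+1$.
\end{proof}

\begin{ex}
Let $n\ge4$, and suppose that three hyperplanes of $D$ have linearly
dependent equations $g_1,g_2,g_3$. The braid arrangement of rank $4$ is an
indecomposable example. The classes of $\dd\log(g_1/g_3)$ and
$\dd\log(g_2/g_3)$ are linearly independent and have product zero. So
$\bP(R^1)$ is not empty, and $\bP(R^{\,2}_k)\ne\bP(V^2_k)$ for some $k$.
\end{ex}

\end{document}
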